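\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\par\medskip}

\title{Monotonicity of the energy density along the $\C^*$-flow\\
characterizes real hyperbolic spaces}
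\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai and Li conjectured that the energy density of the harmonic map of a Higgs bundle $(E,t\theta)$ increases with $|t|$ at every point. Hu recently proved this for $SL(2,\C)$ and disproved it for $SL(r,\C)$, $r\geq 3$. We decide the question for every non-compact simple real Lie group: it holds if and only if the symmetric space is real hyperbolic. In particular, it fails for the complex hyperbolic plane. It also fails for minimal surfaces of maximal representations into every tube type group of rank at least three, whereas it holds for those into $SO_0(2,n)$. For $SL(r,\C)$, we find the optimal two-sided inequality which replaces it.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Higgs bundles and the energy density}

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$. Let $G$ be a connected non-compact simple linear real Lie group. Complex groups are allowed, and are regarded as real groups. We fix a maximal compact subgroup $K$ with Cartan decomposition $\fg=\fk\oplus\fp$. A $G$-Higgs bundle is a holomorphic principal $K^{\C}$-bundle $\cP$ together with $\theta\in H^0(X,\cP(\fp^{\C})\otimes K_X)$.

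Suppose that $(\cP,\theta)$ is polystable. For each $t>0$, the Higgs bundle $(\cP,t\theta)$ has a harmonic metric $h_t$, which defines an equivariant harmonic map $\widetilde X\to G/K$. Up to a constant factor, the energy density of this map is
\[
 e_t:=|t\theta|^2_{h_t}.
\]
Multiplying $\theta$ by a complex number of modulus one does not change it. As $t\to0$, the Higgs bundles converge to a fixed point of the $\C^*$-action, and $e_t$ converges to the energy density $e_0$ of that fixed point.

Hitchin \cite{Hitchin} showed that the total energy $\int_Xe_t$ is non-decreasing in $t$. We study the pointwise statements
\begin{itemize}
\item[(M)] $e_s\leq e_t$ on $X$ for all $0<s\leq t$;
\item[(D)] $e_0\leq e_t$ on $X$ for all $t>0$.
\end{itemize}
Clearly (M) implies (D). Statement (M) is known as the Dai--Li monotonicity conjecture; see \cite[Conjecture 5.1]{LiHitchin} and \cite{ST}. Statements (M) and (D) are Conjectures 10.2 and 10.3 of \cite{LiSurvey}.

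For cyclic Higgs bundles, the Hitchin equation is a Toda system, and the maximum principle gives precise pointwise information. In this way Dai and Li \cite{DaiLi} proved (M) for cyclic $SL(r,\C)$-Higgs bundles, and Sagman and To\v{s}i\'c \cite{ST} proved it for Coxeter cyclic Higgs bundles of every Lie type. Li and Mochizuki \cite{LiMochizuki} carried the estimates of Dai and Li for the Toda system over to complete solutions on non-compact surfaces. Our starting point is the question of how much pointwise control survives when the harmonic metric is no longer diagonal.

Two results in that direction are closest to ours. Li \cite{LiHitchin} proved (D) on the Hitchin section of $SL(r,\R)$. Hu \cite{Hu} proved (M) for stable $SL(2,\C)$-Higgs bundles, and found stable counterexamples for $SL(r,\C)$ in each rank $r\geq3$. A counterexample for a complex group does not decide the question for its real forms, nor for their higher Teichm\"uller components.

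\subsection{The groups for which monotonicity holds}

Our main result is the following classification.

\begin{thm}[\S\ref{sec:class}]\label{thm:main}
Suppose that $g\geq 12$. The following are equivalent.
\begin{itemize}
\item[(i)] Every polystable $G$-Higgs bundle on $X$ satisfies {\rm (M)}.
\item[(ii)] Every polystable $G$-Higgs bundle on $X$ satisfies {\rm (D)}.
\item[(iii)] $G/K$ is a real hyperbolic space, i.e., $\fg\simeq\mathfrak{so}(n,1)$ for some $n\geq2$.
\end{itemize}
If (iii) fails, there are a polystable $G$-Higgs bundle and a point $P\in X$ such that
\begin{equation}\label{eq:collapse}
 e_0(P)>0,\qquad \lim_{t\to\infty}e_t(P)=0.
\end{equation}
The assumption $g\geq12$ can be dropped if (iii) holds or if the real rank of $G$ is at least two.
\end{thm}

In view of Hu's theorem, one might expect that flats are responsible for the failure, and that (M) holds for negatively curved targets. This is not so. The hardest case of Theorem \ref{thm:main} is the complex hyperbolic plane.

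\begin{thm}[\S\ref{sec:su21}]\label{thm:su21}
If $g\geq12$, there are an $SU(2,1)$-Higgs bundle on $X$, stable as a Higgs bundle of rank three, and a point $P\in X$ such that
\[
 e_0(P)>0,\qquad e_t(P)=O\bigl(t^{-2+24/(g+1)}\bigr)\quad(t\to\infty).
\]
\end{thm}

The decay has a non-local cause. A zero of high order at a second point forces the metric on the kernel of $\theta$ to be small there, and the degree of the kernel carries this smallness to $P$.

\subsection{Maximal representations}

The harmonic maps in (\ref{eq:collapse}) degenerate at $P$ in the limit. It is therefore natural to ask whether (M) holds in higher Teichm\"uller spaces, at least for minimal surfaces. Recall that the harmonic map is conformal when the Hopf differential $\tr(\theta^2)$ vanishes, and that this condition is preserved by the flow. For maximal representations the answer changes between rank two and rank three.

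\begin{thm}[\S\ref{sec:maximal}]\label{thm:maximal}
\mbox{}
\begin{itemize}
\item[(i)] For $n\geq3$, every maximal polystable $SO_0(2,n)$-Higgs bundle with vanishing Hopf differential satisfies {\rm (M)}.
\item[(ii)] Let $G$ be Hermitian of tube type and of real rank at least three, and let $g\geq80$. For every $P\in X$, there is a maximal polystable $G$-Higgs bundle, with $\theta$ nilpotent and nowhere zero, such that $\lim_{t\to\infty}e_t(P)<e_0(P)$.
\end{itemize}
\end{thm}

For instance, (M) and (D) fail along a family of minimal immersions whose holonomies are maximal in $Sp(6,\R)$. These holonomies are Anosov, discrete and faithful by \cite{BILW}.

\subsection{Optimal estimates in arbitrary rank}

Although $e_t$ can decrease, the rate at which it does so is bounded in terms of the rank alone.

\begin{thm}[\S\ref{sec:harnack} and \S\ref{sec:split}]\label{thm:harnack}
For every polystable $SL(r,\C)$-Higgs bundle on $X$ and all $0<s\leq t$,
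\[
 (t/s)^{-2(r-2)}\,e_s\;\leq\; e_t\;\leq\;(t/s)^{2r}\,e_s .
\]
For every $X$ and every $r\geq3$, neither exponent can be improved.
\end{thm}

The positive statements above all come from one comparison principle, Proposition \ref{prop:polyhedron}. It reduces an estimate for $e_t/e_s$ to a sign condition on the faces of a polyhedron. It also gives a common proof of the monotonicity theorems of \cite{DaiLi,ST,Hu}, in their non-strict form.

\begin{rem}
We do not decide {\rm (M)} for non-cyclic Higgs bundles in the Hitchin section. None of our counterexamples lies there. We have not tried to optimize the bounds $12$ and $80$ on the genus.
\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and states the analytic results that we quote. Section \ref{sec:comparison} proves the comparison principle and applies it to real hyperbolic spaces and to $SL(r,\C)$. Section \ref{sec:counter} constructs the counterexamples needed for Theorem \ref{thm:main}. Section \ref{sec:maximal} treats maximal representations.

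\section{Higgs pairs and harmonic metrics}\label{sec:prelim}

\subsection{The equation}

Let $H$ be a connected complex reductive group with maximal compact subgroup $U$. We set $\fm=\sqrt{-1}\Lie(U)$. We fix a $U$-invariant inner product $(\cdot,\cdot)$ on $\fm$ and extend it to a complex bilinear form on $\Lie(H)$. Let $\fa\subset\fm$ be a maximal abelian subspace, and let $W$ be the Weyl group. We identify $\fa$ with its dual. Let $\mathbb V$ be a representation of $H$ with a $U$-invariant Hermitian metric. Its weights are elements of $\fa$.

A Higgs pair is a holomorphic principal $H$-bundle $\cP$ with a section $\theta\in H^0(X,\cP(\mathbb V)\otimes K_X)$. A metric $h$ is a reduction of $\cP$ to $U$. In a local coordinate $z$, we write
\[
 \theta=f\,dz,\qquad R(h)=\rho_h\,d\bar z\wedge dz,\qquad \triangle=\del_z\del_{\bar z},
\]
where $R(h)$ is the curvature of the Chern connection. We define $\mu_h(f)$ by $(\mu_h(f),\xi)=h(\xi f,f)$ for all $\xi$ in the adjoint bundle. The metric is called \textit{harmonic} if
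\begin{equation}\label{eq:hitchin}
 \rho_h=\mu_h(f).
\end{equation}
For $(H,\mathbb V)=(K^{\C},\fp^{\C})$ with the metrics given by the Killing form, we have $\mu_h(f)=[f,f_h^{\dagger}]$, and (\ref{eq:hitchin}) is the Hitchin equation $R(h)+[\theta,\theta_h^{\dagger}]=0$.

We identify the energy density with its coefficient $|f|_h^2$. Comparisons between energy densities do not depend on the coordinate. For Higgs vector bundles we use $|f|_h^2=\tr(ff^{\dagger}_h)$.

For a local holomorphic section $v$ of an associated vector bundle, we have
\begin{equation}\label{eq:lognorm}
 \triangle\log|v|_h^2\geq \frac{h(\rho_hv,v)}{|v|_h^2}
\end{equation}
away from the zeros of $v$, with equality for line bundles.

\subsection{Results from the literature}

\begin{itemize}
\item[(F1)] A $G$-Higgs bundle has a harmonic metric if and only if it is polystable \cite{Hitchin,Simpson88,GGM1}. For a stable $SL(r,\C)$-Higgs bundle, the harmonic metric of determinant one is unique. Stability is an open condition. By the implicit function theorem, the metric depends continuously on $\theta$ in the stable locus.

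\item[(F2)] If polystable $SL(r,\C)$-Higgs bundles converge in the moduli space, then their energy densities converge uniformly to that of the limit. This is a consequence of the compactness theorem underlying the continuity of the non-abelian Hodge correspondence \cite[\S7]{Simpson94}. The limit of $(E,t\theta)$ as $t\to0$ always exists \cite{Simpson94}. By passing to the adjoint bundle, we see that $e_0=\lim_{t\to0}e_t$ exists for every $G$.

\item[(F3)] (Simpson's main estimate \cite{Simpson90}, in the form of \cite[\S2]{Mochizuki} after rescaling.) Consider a harmonic bundle on the disc $\{|z|<2\delta\}$ with Higgs field $f\,dz$. If all eigenvalues of $f$ have modulus at most $\Lambda$, then $|f|_h\leq C(\Lambda+\delta^{-1})$ on $\{|z|\leq\delta\}$. Here $C$ depends only on the rank.
\end{itemize}

\section{Comparison of harmonic metrics along the flow}\label{sec:comparison}

The argument of this section combines two known ideas. One is Simpson's inequality for the ratio of two metrics \cite[Lemma 3.1]{Simpson88}, which also underlies the uniqueness theorem of \cite{LiMochizuki}. The other is the use of invariant convex sets for systems, due to Weinberger \cite{Weinberger} and Hamilton \cite{Hamilton}.

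\subsection{Convex functions of the ratio of two metrics}

Let $h$ and $h'$ be metrics on $\cP$. There is a unique section $\sigma$ of the bundle with fibre $\fm$ associated to $h$ such that $h'(\cdot,\cdot)=h(e^{\sigma}\cdot,\cdot)$ on all associated vector bundles.

\begin{lem}\label{lem:convex}
Let $\Phi:\fm\to\R$ be a $U$-invariant convex $C^1$-function, and set $\xi=(\grad\Phi)(\sigma)$. Then
\[
 \int_X(\rho_{h'}-\rho_h,\xi)\,\sqrt{-1}\,dz\wedge d\bar z\leq0 .
\]
\end{lem}
\pf
Convolution with a radial mollifier preserves convexity and invariance, and it approximates $\grad\Phi$ uniformly on compact sets. So we may assume that $\Phi$ is smooth.

Let $\nabla$ be the Chern connection of $h$, and set $A=\nabla_z\sigma$. We have
\[
 \rho_{h'}-\rho_h=\nabla_{\bar z}\bigl(e^{-\sigma}\nabla_ze^{\sigma}\bigr),
 \qquad
 e^{-\sigma}\nabla_ze^{\sigma}=\Psi(\ad\sigma)A,
 \qquad \Psi(y)=\frac{1-e^{-y}}{y}>0 .
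\]
At each point, the subgroup $\exp(\sqrt{-1}\,\R\sigma)\subset U$ fixes $\sigma$ and preserves $\Phi$. Hence $[\sigma,\xi]=0$, and the Hessian $S$ of $\Phi$ at $\sigma$ commutes with $\ad\sigma$. The first property gives
\[
 \del_z\Phi(\sigma)=(A,\xi)=\bigl(\Psi(\ad\sigma)A,\xi\bigr).
\]
Let $\langle\cdot,\cdot\rangle$ be the Hermitian extension of $(\cdot,\cdot)$ to $\fm\otimes\C$. Differentiating once more, we find
\[
 \triangle\Phi(\sigma)=(\rho_{h'}-\rho_h,\xi)+\bigl\langle\Psi(\ad\sigma)A,\,SA\bigr\rangle .
\]
The operators $\Psi(\ad\sigma)$ and $S$ are Hermitian and non-negative, and they commute. So the last term is non-negative. We conclude by integrating over $X$.
\qed

\subsection{Admissible polyhedra}

\begin{df}\label{df:admissible}
Let $T\geq0$. Let $\mathcal C=\{p\in\fa\mid(\xi_j,p)\leq c_j,\ j=1,\ldots,N\}$ be a non-empty $W$-invariant polyhedron. We call it $T$-admissible if
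\begin{equation}\label{eq:sign}
 \alpha(\xi_j)\,\bigl(T+\alpha(p)\bigr)\geq0
\end{equation}
for every $j$, every $p\in\mathcal C$ with $(\xi_j,p)=c_j$, and every weight $\alpha$ of $\mathbb V$.
\end{df}

\begin{prop}\label{prop:polyhedron}
Let $h$ and $h'$ be harmonic metrics for $(\cP,\theta)$ and $(\cP,e^{T/2}\theta)$, respectively. Let $\mathcal C$ be $T$-admissible. Then, at each point of $X$, there are $p\in\mathcal C$ and an $h$-unitary trivialization of the fibre of $\cP$ such that the weight components $f_\alpha$ of $f$ satisfy
\[
 |e^{T/2}f|^2_{h'}=\sum_{\alpha}e^{T+\alpha(p)}\,|f_{\alpha}|_h^2 .
\]
\end{prop}
\pf
By Kostant's convexity theorem \cite{Kostant}, $U\cdot\mathcal C$ is a closed convex subset of $\fm$ whose orthogonal projection to $\fa$ is $\mathcal C$. Let $\Pi$ be the nearest point map onto $U\cdot\mathcal C$. It sends $\fa$ to $\mathcal C$. The function $\Phi=\frac12\dist(\cdot,U\cdot\mathcal C)^2$ is invariant, convex and $C^1$, and its gradient at $\sigma$ is $\xi=\sigma-\Pi(\sigma)$.

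At a given point, choose an $h$-unitary trivialization in which $\sigma\in\fa$, and set $p=\Pi(\sigma)\in\mathcal C$. By (\ref{eq:hitchin}),
\begin{equation}\label{eq:reaction}
 (\rho_{h'}-\rho_h,\xi)
 =\sum_{\alpha}\alpha(\xi)\bigl(e^{T+\alpha(p)+\alpha(\xi)}-1\bigr)|f_{\alpha}|_h^2 .
\end{equation}
The vector $\xi$ lies in the normal cone of $\mathcal C$ at $p$. So it is a non-negative combination of those $\xi_j$ for which $(\xi_j,p)=c_j$. By (\ref{eq:sign}), we have $\alpha(\xi)(T+\alpha(p))\geq0$ for every $\alpha$. Hence (\ref{eq:reaction}) is at least
\[
 \sum_{\alpha}\alpha(\xi)\bigl(e^{\alpha(\xi)}-1\bigr)|f_{\alpha}|_h^2,
\]
and each term of this sum is non-negative. By Lemma \ref{lem:convex}, the continuous density (\ref{eq:reaction}) vanishes identically. Therefore $\alpha(\xi)=0$, that is, $\alpha(\sigma)=\alpha(p)$, whenever $f_\alpha\neq0$. Since $|f|^2_{h'}=\sum e^{\alpha(\sigma)}|f_\alpha|_h^2$, the proposition follows.
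\qed

No stability assumption is used beyond the existence of $h$ and $h'$. The case $T=0$, $\mathcal C=\{0\}$ shows that $e_t$ does not depend on the choice of harmonic metric. To compare $e_s$ with $e_t$, we apply the proposition to $s\theta$ with $T=2\log(t/s)$.

\subsection{Obtuse weights and real hyperbolic spaces}

\begin{thm}\label{thm:obtuse}
Suppose that $(\alpha,\beta)\leq0$ for any two distinct weights of $\mathbb V$. If $0<s\leq t$, and if $(\cP,s\theta)$ and $(\cP,t\theta)$ have harmonic metrics, then $e_s\leq e_t$.
\end{thm}
\pf
Let $\mathcal C$ be the set of $p\in\fa$ such that $T+\beta(p)\geq0$ for all weights $\beta$. It contains $0$. On the face $T+\beta(p)=0$, the outward normal is $-\beta$, and the left hand side of (\ref{eq:sign}) is $-(\alpha,\beta)(T+\alpha(p))$. This is zero if $\alpha=\beta$, and non-negative otherwise. So $\mathcal C$ is $T$-admissible, and every exponent in Proposition \ref{prop:polyhedron} is non-negative.
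\qed

\begin{cor}\label{cor:hyperbolic}
If $\fg\simeq\mathfrak{so}(n,1)$, then every polystable $G$-Higgs bundle satisfies {\rm (M)}.
\end{cor}
\pf
The representation $\fp^{\C}$ is the standard representation of $\mathfrak{so}(n,\C)$. Its non-zero weights are $\pm\varepsilon_i$, where the $\varepsilon_i$ are mutually orthogonal.
\qed

\begin{rem}
Since $\mathfrak{sl}(2,\C)\simeq\mathfrak{so}(3,1)$, the case $n=3$ contains the positive result of {\rm\cite{Hu}}. For Coxeter cyclic Higgs bundles, $H$ is a torus and the weights are the simple roots together with the lowest root. These are pairwise obtuse, so Theorem \ref{thm:obtuse} applies to the setting of {\rm\cite{DaiLi,ST}} as well.
\end{rem}

\subsection{The permutohedron}\label{sec:harnack}

We prove the inequalities of Theorem \ref{thm:harnack}. Here $H=SL(r,\C)$ and $\fa=\{p\in\R^r\mid\sum p_i=0\}$. The weights of the adjoint representation are $\alpha_{ij}(p)=p_i-p_j$. Let $\mathcal C$ be defined by
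\[
 \sum_{i\in I}p_i\leq \frac T2\,|I|\,(r-|I|)\qquad\text{for all }I\subset\{1,\ldots,r\}.
\]
Suppose that $p\in\mathcal C$ satisfies the equality for a set $I$ with $k$ elements, $0<k<r$. Let $i\in I$ and $j\notin I$. Comparison with the inequalities for $I\setminus\{i\}$ and $I\cup\{j\}$ gives
\[
 p_i\geq\frac T2(r+1-2k),\qquad p_j\leq\frac T2(r-1-2k).
\]
Hence $p_i-p_j\geq T$. The outward normal $\xi_I$ satisfies $\alpha_{ij}(\xi_I)=1$ and $\alpha_{ji}(\xi_I)=-1$ for such $i,j$, and all other weights vanish on it. Since $T+\alpha_{ij}(p)\geq0$ and $T+\alpha_{ji}(p)\leq0$, the polyhedron is $T$-admissible.

The inequalities with $|I|=1$ and $|I|=r-1$ give $|p_i|\leq T(r-1)/2$ on $\mathcal C$. Thus
\[
 -(r-2)T\leq T+\alpha_{ij}(p)\leq rT
\]
for all $i,j$. The two inequalities of Theorem \ref{thm:harnack} now follow from Proposition \ref{prop:polyhedron}.
\qed

\section{Failure of monotonicity}\label{sec:counter}

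\subsection{The groups $SL(r,\R)$ and $Sp(4,\R)$}\label{sec:split}

The failure of (M) for $SL(r,\C)$ is due to Hu \cite{Hu}. What we need from the following examples is their real structure and the exact rate.

Let $\kappa$ be an odd theta characteristic of $X$. It has a non-zero holomorphic section $a$. Since $\deg\kappa=g-1>0$, the section $a$ vanishes at some point $P$. For $r\geq3$, we set
\[
 E=L_1\oplus\cdots\oplus L_r=\kappa\oplus\cO^{\oplus(r-2)}\oplus\kappa^{-1}.
\]
Let $N$ be the Higgs field whose only non-zero components are the maps $L_j\to L_{j+1}\otimes K_X$, given by $a$ for $j=1,r-1$ and by $a^2$ for the other $j$. Note that $N(P)=0$. Let $J$ be the Higgs field whose only non-zero component is $1:L_1\to L_r\otimes K_X$.

\begin{prop}\label{prop:split}
The Higgs bundle $(E,N+J)$ is stable. It is an $SL(r,\R)$-Higgs bundle, and for $r=4$ it is an $Sp(4,\R)$-Higgs bundle. It satisfies $e_0(P)>0$, and $t^{2(r-2)}e_t(P)$ has a positive finite limit as $t\to\infty$.
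\end{prop}
\pf
If $u\neq0$, then $uN+vJ$ is generically a single Jordan block. So its non-trivial invariant subbundles are $L_j\oplus\cdots\oplus L_r$ for $2\leq j\leq r$. They have degree $1-g<0$. Hence $(E,uN+vJ)$ is stable.

The Higgs field is symmetric for the symmetric pairing that identifies $L_{r+1-j}$ with $L_j^{-1}$. This gives the $SL(r,\R)$-structure. For $r=4$, set $V=L_1\oplus L_3$, so that $V^*=L_4\oplus L_2$. Then $N+J$ consists of the symmetric maps
\[
 \begin{pmatrix}1&a\\a&0\end{pmatrix}:V\to V^*\otimes K_X,
 \qquad
 \begin{pmatrix}0&0\\0&a^2\end{pmatrix}:V^*\to V\otimes K_X .
\]
This gives the $Sp(4,\R)$-structure.

Constant diagonal gauge transformations give isomorphisms
\[
 \bigl(E,\,t^{(r-2)/(r-1)}N+J\bigr)\simeq\bigl(E,\,t(N+J)\bigr)\simeq\bigl(E,\,N+t^{2-r}J\bigr).
\]
The Higgs bundle $(E,J)$ is the sum of a uniformizing Higgs bundle of rank two and a trivial one. It is polystable, so it is the limit as $t\to0$. Since $J(P)\neq0$, we obtain $e_0(P)>0$ from (F2).

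Let $h(v)$ be the harmonic metric of $(E,N+vJ)$. Since $N(P)=0$, we have
\[
 e_t(P)=t^{-2(r-2)}\,|J(P)|^2_{h(t^{2-r})}.
\]
By (F1), $h(v)\to h(0)$ as $v\to0$.
\qed

This shows that the lower exponent in Theorem \ref{thm:harnack} is optimal. For the upper exponent, take $b\in H^0(X,K_X^2)$ with $b(P)\neq0$, and regard it as a map $L_r\to L_1\otimes K_X$. Then $(E,t(N+b))\simeq(E,N+t^rb)$. This is stable for small $t$ by (F1), and hence for all $t>0$. As above, $t^{-2r}e_t(P)\to|b(P)|^2_{h(0)}>0$ as $t\to0$. The proof of Theorem \ref{thm:harnack} is complete.

\subsection{The group $SU(2,1)$}\label{sec:su21}

In this subsection we prove Theorem \ref{thm:su21}. We set $k=g-1\geq11$.

\subsubsection{The Higgs bundle}

The condition $H^0(X,K_X(-kP-Q))=0$ is Zariski open in $(P,Q)\in X\times X$. It holds if $P$ is not a Weierstrass point and $Q$ is general. Hence we can choose $P\neq Q$ such that it holds both for $(P,Q)$ and for $(Q,P)$. Then the divisors $kP+Q$ and $kQ+P$ impose independent conditions on holomorphic $1$-forms. So there are holomorphic $1$-forms $\omega_1,\omega_2,\omega_3$ with the following properties.
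\begin{itemize}
\item $\omega_1$ has a simple zero at $P$, and $\omega_1(Q)\neq0$.
\item $\omega_2$ vanishes to order at least $k$ at $P$, and $\omega_2(Q)\neq0$.
\item $\omega_3$ vanishes to order at least $k$ at $Q$, and $\omega_3(P)\neq0$.
\end{itemize}

Let $V=\cO(-P)\oplus\cO(P)$, $L=\cO$ and $E=V\oplus L$. Let $\nu$ be the canonical meromorphic section of $\cO(-P)$, which has a simple pole at $P$. Let $\epsilon$ be the canonical section of $\cO(P)$, which has a simple zero at $P$. We trivialize $\det V$ by $\nu\wedge\epsilon$. We define holomorphic maps $\beta:L\to V\otimes K_X$ and $\gamma:V\to L\otimes K_X$ by
\[
 \beta=\omega_1\nu+\omega_3\epsilon,\qquad \gamma(\nu)=0,\qquad\gamma(\epsilon)=\omega_2 .
\]
Then $(E,\theta)$ with $\theta=\beta+\gamma$ is an $SU(2,1)$-Higgs bundle. The eigenvalues of $\theta$ are $0$ and $\pm(\omega_2\omega_3)^{1/2}$.

A constant diagonal gauge transformation takes $t\theta$ to the Higgs field defined by $(\omega_1,\omega_2,t^2\omega_3)$. At $t=0$, this is the chain
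\[
 \cO(P)\xrightarrow{\ \omega_2\ }\cO\xrightarrow{\ \omega_1\ }\cO(-P).
\]
Its two non-trivial invariant subbundles have degree $-1$, so it is stable. By (F1), $(E,t\theta)$ is stable for small $t>0$, and hence for all $t>0$. The section $\omega_1\nu$ does not vanish at $P$. Therefore $e_0(P)>0$.

By uniqueness, $V$ and $L$ are orthogonal for the harmonic metric $h_t$ of determinant one. Below, all norms of sections are taken with respect to $h_t$. In a local coordinate, we identify $1$-forms with their coefficients, and we regard $\beta$ as a section of $V$. We set
\[
 e^{\ell}=|1|^2\quad\text{for the section $1$ of $L$},\qquad e^{u}=|\nu|^2 .
\]
Then $|\nu\wedge\epsilon|^2=e^{-\ell}$. So the squared distance from $\epsilon$ to the line $\C\nu$ is $e^{-\ell-u}$. On $X\setminus\{P\}$, it follows that
\begin{equation}\label{eq:energy21}
 e_t=t^2|\beta|^2e^{-\ell}+t^2|\omega_2|^2e^{2\ell+u},
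 \qquad
 |\beta|^2\geq|\omega_3|^2e^{-\ell-u}.
\end{equation}

\subsubsection{Preliminary estimates}

We fix coordinates $z$ centred at $P$ and $w$ centred at $Q$, and a smooth Riemannian distance $d$ on $X$. We assume that $t$ is large. The letters $C$ and $c$ denote positive constants which are independent of $t$.

Since $\theta(\nu)=0$, (\ref{eq:hitchin}) and (\ref{eq:lognorm}) show that $u$ is subharmonic on $X\setminus\{P\}$. In other words, the induced metric on $\cO(-P)$ has non-positive curvature. As the degree is $-1$, the negative of its Chern form is a probability measure $m_t$. Let $\mathcal G$ be a Green function of $X$, normalized so that $\mathcal G(x,y)-\log d(x,y)^2$ is bounded. There is a number $M=M(t)>0$ such that
\[
 u(x)=\log M+\int_X\mathcal G(x,y)\,dm_t(y)-\mathcal G(x,P).
\]
The function $\mathcal G$ is bounded from above. Moreover, for any $y\in\C$, the average of $\log|w-y|^2$ over the circle $|w|=\varrho$ is at least $2\log\varrho$. Hence
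\begin{align}
 e^{u(x)}&\leq CM\,d(x,P)^{-2}\qquad (x\neq P),\label{eq:upper}\\
 \frac1{2\pi}\int_0^{2\pi}u\bigl(w=\varrho e^{\sqrt{-1}\phi}\bigr)\,d\phi&\geq\log(M\varrho^2)-C\qquad(\varrho\text{ small}).\label{eq:average}
\end{align}

We now set
\[
 \delta=t^{-2/(k+2)}.
\]
On the discs $|z|<2\delta$ and $|w|<2\delta$, the eigenvalues of $t\theta$ have modulus at most $Ct\delta^{k/2}=C\delta^{-1}$. By (F3),
\begin{equation}\label{eq:simpson}
 e_t\leq C\delta^{-2}\qquad\text{on }\{|z|\leq\delta\}\cup\{|w|\leq\delta\}.
\end{equation}
By (\ref{eq:hitchin}), the curvature of $h_t$ satisfies the same bound. So (\ref{eq:lognorm}) gives the following.
\begin{itemize}
\item[($*$)] For a holomorphic section $v$ of $V$ or of $L^{-1}$ on $\{|z|\leq\delta\}$, the function $\log|v|^2+C|z|^2\delta^{-2}$ is subharmonic. The same holds with $w$ in place of $z$.
\end{itemize}

\subsubsection{The estimate near $P$}

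\begin{lem}\label{lem:P}
We have $e_t(P)\leq C\,t\,\delta^{-2}M^{3/2}$.
\end{lem}
\pf
On the circle $|z|=\delta$, we have $|\omega_3|\geq c$, and $e^u\leq CM\delta^{-2}$ by (\ref{eq:upper}). By (\ref{eq:energy21}) and (\ref{eq:simpson}), we also have $t^2|\omega_3|^2e^{-2\ell-u}\leq C\delta^{-2}$. Hence
\[
 e^{-\ell}\leq Ct^{-1}\delta^{-2}M^{1/2}
\]
on that circle. By ($*$) for $L^{-1}$, the same bound holds at $P$ with a larger constant. Both $\gamma$ and $\omega_3\epsilon$ vanish at $P$. So $e_t(P)=t^2|\omega_1\nu|^2(P)\,e^{-\ell(P)}$. Finally, $|\omega_1\nu|^2(P)\leq CM$ by (\ref{eq:upper}).
\qed

\subsubsection{The estimate near $Q$}

\begin{lem}\label{lem:Q}
We have $M^{3/2}\leq Ct^{-3}\delta^{-10}$.
\end{lem}
\pf
We first bound $\beta$. On $|w|\leq\delta$, we have $|\omega_2|\geq c$. Applying (\ref{eq:simpson}) to each of the two terms of $e_t$ in (\ref{eq:energy21}), we find
\[
 |\beta|^2\leq Ct^{-2}\delta^{-2}e^{\ell},
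 \qquad
 e^{\ell}\leq Ct^{-1}\delta^{-1}e^{-u/2}.
\]
By (\ref{eq:upper}), there is a constant $C_0$ such that $\psi:=\log M+C_0-u$ is non-negative on this disc. The two inequalities give
\[
 \log|\beta|^2\leq\log\bigl(Ct^{-3}\delta^{-3}M^{-1/2}\bigr)+\tfrac12\psi .
\]
By (\ref{eq:average}), the average of $\psi$ over $|w|=\delta$ is at most $2\log(1/\delta)+C$. At points with $|w|\leq\delta/2$, the normalized Poisson kernel of the disc $|w|\leq\delta$ is at most $3$. Therefore ($*$) implies
\begin{equation}\label{eq:B}
 |\beta|^2\leq B:=Ct^{-3}\delta^{-6}M^{-1/2}\qquad\text{on }|w|\leq\delta/2 .
\end{equation}

Next we use that $\beta$ and $\omega_1\nu$ agree to order $k$ at $Q$. Set $\eta=\beta-\omega_1\nu=\omega_3\epsilon$. By (\ref{eq:upper}) and (\ref{eq:B}), we have $|\eta|^2\leq C(B+M)$ on $|w|\leq\delta/2$. Applying ($*$) to the holomorphic section $w^{-k}\eta$, we obtain
\[
 |\eta|^2\leq C\delta^{2k}(B+M)\qquad\text{on }|w|=\delta^2 .
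\]
By (\ref{eq:average}) with $\varrho=\delta^2$, there is a point of this circle at which $e^u\geq cM\delta^4$. Since $\omega_1(Q)\neq0$, at that point we have
\[
 cM\delta^4\leq|\omega_1\nu|^2\leq2|\beta|^2+2|\eta|^2\leq CB+C\delta^{2k}M .
\]
As $k>2$, the last term can be absorbed in the left hand side for large $t$. Hence $M\leq C\delta^{-4}B$, which is the assertion.
\qed

Lemmas \ref{lem:P} and \ref{lem:Q} give
\[
 e_t(P)\leq Ct^{-2}\delta^{-12}=Ct^{-2+24/(g+1)}.
\]
This proves Theorem \ref{thm:su21}. The exponent is negative because $g\geq12$.
\qed

\subsection{Proof of the classification}\label{sec:class}

\begin{lem}\label{lem:lie}
If $\fg$ has real rank at least two, then it contains $\mathfrak{sl}(3,\R)$ or $\mathfrak{sp}(4,\R)$. If $\fg$ has real rank one and is not isomorphic to any $\mathfrak{so}(n,1)$, then it contains $\mathfrak{su}(2,1)$.
\end{lem}
\pf
By \cite[Th\'eor\`eme 7.2]{BT}, $\fg$ contains a split subalgebra whose root system consists of the restricted roots $\alpha$ such that $2\alpha$ is not a root. This system is irreducible, and its rank is the real rank of $\fg$. Suppose that this rank is at least two. In type $G_2$, the long roots give a split subalgebra of type $A_2$. In the other types, two adjacent simple roots give a split subalgebra of type $A_2$ or $B_2$.

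In real rank one, the remaining algebras are $\mathfrak{su}(n,1)$ and $\mathfrak{sp}(n,1)$ with $n\geq2$, and $\mathfrak f_{4(-20)}$. The first two families contain $\mathfrak{su}(2,1)$, and $\mathfrak f_{4(-20)}$ contains $\mathfrak{sp}(2,1)$.
\qed

We now prove Theorem \ref{thm:main}. Corollary \ref{cor:hyperbolic} shows that (iii) implies (i). Letting $s\to0$ shows that (i) implies (ii).

Suppose that (iii) fails. By Lemma \ref{lem:lie}, $\fg$ contains the Lie algebra of a group $G'$ among $SL(3,\R)$, $Sp(4,\R)$ and $SU(2,1)$. The last one is needed only in real rank one. The complexification of $G'$ is simply connected and $G$ is linear, so the inclusion integrates to a homomorphism $G'\to G$. After a conjugation, it respects the Cartan decompositions \cite{Mostow}. It then induces a totally geodesic embedding of symmetric spaces, which is isometric up to scale.

Extension of the structure group from $G'$ to $G$ commutes with the $\C^*$-action. It takes harmonic metrics to harmonic metrics, and it multiplies energy densities by a fixed positive constant. Proposition \ref{prop:split} and Theorem \ref{thm:su21} therefore give a polystable $G$-Higgs bundle satisfying (\ref{eq:collapse}). In particular, (ii) fails.
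\qed

\section{Maximal representations}\label{sec:maximal}

\subsection{Monotonicity in rank two}

We prove Theorem \ref{thm:maximal} (i). We use the following description from \cite[\S2]{CTT}. A maximal polystable $SO_0(2,n)$-Higgs bundle with vanishing Hopf differential has the cyclic form
\[
 IK_X\xrightarrow{\ 1\ }I\xrightarrow{\ 1\ }IK_X^{-1}\xrightarrow{\ \beta\ }V\xrightarrow{\ \beta^{\top}\ }IK_X .
\]
Here $I^2=\cO$, and $V$ is an orthogonal bundle of rank $n-1$ with determinant $I$. There is a harmonic metric for which the four summands are orthogonal.

After passing to a double cover of $X$ if necessary, we may assume that $I=\cO$. We then have a Higgs pair for $H=\C^*\times SO(n-1,\C)$. There is an orthonormal basis $x,\varepsilon_1,\varepsilon_2,\ldots$ of $\fa$ with the following property. The component $1$ has weight $x$. The component $\beta$ has the weights $-x+\chi$, where $\chi$ runs over the $\pm\varepsilon_i$, and also over $0$ if $n$ is even. For $n\geq4$ these weights are not pairwise obtuse, so Theorem \ref{thm:obtuse} does not apply.

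Every point of the flow is again of the above form, so it suffices to prove $e_1\leq e_t$ for $t\geq1$. Let $a$ and $b$ be the squared norms of the components $1$ and $\beta$ with respect to $h_1$. We normalize the energy density so that $e_1=a+b$. The next lemma is the known fact that the associated maximal surface has non-positive curvature; compare \cite{LT}.

\begin{lem}\label{lem:ba}
We have $b\leq a$.
\end{lem}
\pf
We have $\mu_h(f)=ax+\mu_h(\beta)$ and $(\mu_h(\beta),x)=-b$. In particular, $|\mu_h(\beta)|\geq b$. Where $b>0$, (\ref{eq:hitchin}) and (\ref{eq:lognorm}) give
\[
 \triangle\log a=a-b,\qquad
 \triangle\log b\geq\frac{(\mu_h(f),\mu_h(\beta))}{b}\geq b-a .
\]
So $\triangle\log(b/a)\geq2(b-a)$. If $\beta\neq0$, we evaluate this at a maximum point of $b/a$.
\qed

Let $T=2\log t$ and $A(p)=T+x(p)$. Consider
\[
 \mathcal C=\{p\in\fa\mid 0\leq A(p)\leq4T,\ \ |\varepsilon_i(p)|\leq2T\text{ for all }i\}.
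\]
The quantity $T+\alpha(p)$ equals $A$ for $\alpha=x$, and it equals $2T-A+\chi(p)$ for $\alpha=-x+\chi$. We check (\ref{eq:sign}) on each face.
\begin{itemize}
\item On $A=0$, the normal is $-x$. For $\alpha=x$, we have $T+\alpha(p)=0$. For the other weights, $\alpha(-x)=1$ and $T+\alpha(p)=2T+\chi(p)\geq0$.
\item On $A=4T$, the normal is $x$. For $\alpha=x$, both factors are non-negative. For the other weights, $\alpha(x)=-1$ and $T+\alpha(p)=\chi(p)-2T\leq0$.
\item On $\chi(p)=2T$ with $\chi=\pm\varepsilon_i$, the normal is $\chi$. Only the weights $-x+\chi$ and $-x-\chi$ are non-zero on it, with values $1$ and $-1$. For these weights, $T+\alpha(p)$ equals $4T-A\geq0$ and $-A\leq0$, respectively.
\end{itemize}
So $\mathcal C$ is $T$-admissible. By Proposition \ref{prop:polyhedron}, at each point there are $p\in\mathcal C$ and numbers $b_\chi\geq0$ with $\sum b_\chi=b$ such that
\[
 e_t=ae^{A}+\sum_{\chi}b_{\chi}e^{2T-A+\chi(p)}\geq ae^{A}+be^{-A}\geq a+b+(a-b)A .
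\]
Since $A\geq0$, Lemma \ref{lem:ba} gives $e_t\geq e_1$.
\qed

\subsection{A counterexample for $Sp(6,\R)$}

Let $g\geq80$ and $k=g-1$, and let $P$ be any point of $X$. There is a non-zero holomorphic $1$-form $\omega$ which vanishes to order at least $k$ at $P$. We fix $K_X^{1/2}$ and set
\[
 E=L_1\oplus\cdots\oplus L_6
 =K_X^{3/2}\oplus K_X^{1/2}\oplus K_X^{1/2}\oplus K_X^{-1/2}\oplus K_X^{-1/2}\oplus K_X^{-3/2}.
\]
For $u,v\in\C$, let $\theta(u,v)$ be the Higgs field with components
\[
 L_1\xrightarrow{\ 1\ }L_2\xrightarrow{\ u\omega\ }L_3\xrightarrow{\ 1\ }L_4\xrightarrow{\ u\omega\ }L_5\xrightarrow{\ 1\ }L_6,
 \qquad L_2\xrightarrow{\ v\ }L_5 .
\]
It is nilpotent and nowhere zero.

Set $V=L_1\oplus L_3\oplus L_5$, so that $V^*=L_6\oplus L_4\oplus L_2$. The components $V\to V^*\otimes K_X$ and $V^*\to V\otimes K_X$ of $\theta(u,v)$ are the symmetric matrices
\[
 \begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},
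 \qquad
 \begin{pmatrix}0&0&0\\0&0&u\omega\\0&u\omega&v\end{pmatrix}.
\]
Since $\deg V=3(g-1)$, this is a maximal $Sp(6,\R)$-Higgs bundle; see \cite{GGM2}. If $u\neq0$, the non-trivial invariant subbundles are $L_j\oplus\cdots\oplus L_6$ for $2\leq j\leq6$. They have negative degree, so $(E,\theta(u,v))$ is stable.

\begin{prop}\label{prop:sp6}
The Higgs bundle $(E,\theta(1,1))$ satisfies $\lim_{t\to\infty}e_t(P)\leq\frac9{11}\,e_0(P)$.
\end{prop}
\pf
We identify $\widetilde X$ with the unit disc so that $z=0$ lies over $P$. Set $\lambda=(1-|z|^2)^{-2}$. Then $\triangle\log\lambda=2\lambda$. Constant diagonal gauge transformations give
\[
 (E,\theta(t,1))\simeq(E,t\theta(1,1))\simeq(E,\theta(1,t^{-2})).
\]
The Higgs bundle $(E,\theta(0,1))$ is the sum of the Fuchsian chains $L_1\to L_2\to L_5\to L_6$ and $L_3\to L_4$. In the Fuchsian chain of rank $m$, the $j$-th arrow has squared norm $j(m-j)\lambda$. By (F2),
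\[
 e_0=(3+4+3+1)\lambda=11\lambda .
\]

As $t\to\infty$, $e_t$ converges to the energy density $e_\infty$ of the stable chain $(E,\theta(1,0))$. Its harmonic metric is diagonal. Let $a_1,\ldots,a_5$ be the squared norms of its arrows, and set $a_0=a_6=0$. Then $e_\infty=\sum a_j$. Away from the zeros of $a_j$, we have the Toda equation
\begin{equation}\label{eq:toda}
 \triangle\log a_j=2a_j-a_{j-1}-a_{j+1}.
\end{equation}

\textit{Step 1.} We recall the standard upper bound. Set $M_j=\max_Xa_j/\lambda$. Evaluating (\ref{eq:toda}) at a maximum point gives $2M_j-M_{j-1}-M_{j+1}\leq2$ for $1\leq j\leq5$. So the sequence $M_j-j(6-j)$ is convex, and it vanishes at $j=0$ and $j=6$. Hence $a_j\leq j(6-j)\lambda$.

\textit{Step 2.} Let $j\in\{2,4\}$. By Step 1, we have $a_j\leq8\lambda$ and $\triangle\log a_j\geq-14\lambda$. Since $\omega$ vanishes to order at least $k$ at $0$, the function $\log(a_j\lambda^7|z|^{-2k})$ is subharmonic. We apply the maximum principle on $|z|\leq3/4$. As $\lambda\geq1$ and $k\geq79$, we obtain
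\[
 a_j\leq8\,(16/7)^{16}\,(8/9)^{2k}<\tfrac1{10}\qquad\text{on }|z|\leq\tfrac23 .
\]

\textit{Step 3.} Let $j\in\{1,3,5\}$, and set $b_j=a_j\exp\bigl((|z|^2-1)/5\bigr)\leq a_j$. By (\ref{eq:toda}) and Step 2,
\[
 \triangle\log b_j\geq2a_j\geq2b_j\qquad\text{on }|z|\leq\tfrac23 .
\]
The Ahlfors--Schwarz lemma on this disc gives $b_j(0)\leq9/4$. Hence $a_j(0)\leq\frac94e^{1/5}<3$.

Since $a_2(0)=a_4(0)=0$, we conclude that $e_\infty(0)<9$, whereas $e_0(0)=11$.
\qed

\subsection{Other groups of tube type}

We finish the proof of Theorem \ref{thm:maximal} (ii). For $Sp(2n,\R)$ with $n>3$, we add $n-3$ copies of the Fuchsian chain of rank two to the above example. The sum is maximal and polystable. The added summands contribute to $e_t$ a term that does not depend on $t$.

Now let $G$ be of tube type and of real rank $n\geq3$. Then $G/K$ is the tube domain of a simple Euclidean Jordan algebra of rank $n$. By the classification \cite{FK}, this algebra consists of the $n\times n$ Hermitian matrices over $\R$, $\C$, the quaternions or, if $n=3$, the octonions. It contains the real symmetric matrices as a subalgebra with the same unit. The inclusion induces a homomorphism $Sp(2n,\R)\to G$ and a holomorphic embedding of tube domains which identifies their maximal polydiscs of diagonal matrices. Such a homomorphism is tight and preserves maximality \cite{BIW}. We extend the structure group as in \S\ref{sec:class}. The resulting $G$-Higgs bundle has the required properties.
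\qed

\begin{rem}
By {\rm (F2)}, a strict inequality $e_t(P)<e_s(P)$ with $s<t$ persists under small deformations of the Higgs bundle. So {\rm (M)} fails on a non-empty open subset of the moduli space in each of our examples. In the examples of this section, the open subset lies in a maximal component.
\end{rem}

\end{document}
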